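# Higher symmetry gaps for c-projective structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov, Matveev and The found the first gap in the symmetry dimensions of c-projective structures in complex dimension $n$. We determine the second gap and give normal forms for all structures above it. We then show that the local symmetry dimension has about $\sqrt{2n}$ gaps at least. We find the exact upper end of each of these gaps and the exact lower end of every other one. Finally, we settle their conjecture on almost Hermitian structures: for the canonical connections it is true if $n\ge5$ and false if $n=2,3,4$.

## 1. Introduction

Let $(M,J)$ be a connected smooth almost complex manifold of complex dimension $n\ge2$. Two connections preserving $J$ are *c-projectively equivalent* if $\nabla_XX-\nabla'_XX\in\mathbb CX$ for all $X$. A c-projective structure is an equivalence class; arbitrary torsion is allowed. Let $\mathfrak{cp}$ be its Lie algebra of infinitesimal symmetries. Dimensions are real unless stated otherwise.

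### Previous results

The maximum of $\dim\mathfrak{cp}$ is $2n^2+4n$. The main theorem of [KMT] is the sharp bound
$$\dim\mathfrak{cp}\le 2n^2-2n+4+2\delta_{3,n}$$
for non-flat structures. That paper also obtains the bound $2n^2-2n+3$ for Kähler metrics, and conjectures that the submaximal structures among those defined by almost Hermitian metrics are Kähler.

The general theory for parabolic geometries [KT, T] concerns the first gap and the uniqueness of submaximal models. For Kähler metrics, the possible dimensions of $\mathfrak{cp}$ modulo isometries are studied in [MR], and the symmetry algebras for $n=2$ in [MSV]. Egorov found the first few gaps for real affine connections [E], and Mann found a sequence of gaps for compact transformation groups [M]. To my knowledge, no gap beyond the first was known for c-projective structures, and the conjecture was open.

### New results

Call a point *curved* if the fundamental tensor $K$ of §2 is nonzero there. A structure is flat exactly when it has no curved points. Let $D$ be the standard connection on $\mathbb C^n$, with coordinates $x^1,\dots,x^n$.

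**Theorem A (the second gap).** *Let $n\ge5$, and suppose that a non-flat structure has $\dim\mathfrak{cp}>2n^2-4n+12$. Then:*

1. *$2n^2-2n\le\dim\mathfrak{cp}\le2n^2-2n+4$.*
2. *$J$ is integrable, and near each curved point the structure is represented in holomorphic coordinates by*
$$\nabla=D+\big(a\,dz+b\,d\bar z\big)\otimes dz\otimes v,\qquad z=x^1,\tag{1}$$
*where $a,b$ are smooth functions of $(z,\bar z)$ and $v$ is $\partial_1$, $\partial_2$ or $\sum x^i\partial_i$.*
3. *If $\dim\mathfrak{cp}\ge2n^2-2n+3$, one of the following holds.*
   - *Everywhere, $M$ is locally isomorphic to $\Sigma\times\mathbb C^{n-1}$, with $\Sigma$ a surface of constant nonzero curvature, and $\dim\mathfrak{cp}=2n^2-2n+3$.*
   - *Near each curved point the structure is (1) with $v=\partial_2$ and $(a,b)=(\bar z,0)$ or $(0,1)$.*

*Conversely, every connection (1) has at least $2n^2-2n$ independent symmetries. The five values in part 1 and the value $2n^2-4n+12$ all occur.*

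Thus for $n\ge7$ the second gap is exactly the open interval $(2n^2-4n+12,\ 2n^2-2n)$.

Let $d(p)$ be the dimension of the algebra of germs of symmetries at $p$. The *regular* points, defined in §5, form an open dense set. For a real-analytic structure on a simply connected manifold, local symmetries extend, so $d(p)=\dim\mathfrak{cp}$.

**Theorem B (higher gaps).** *At every regular curved point, $d(p)$ lies in one of the intervals*
$$I_j=\big[\,2n(n-j),\ \ 2n(n-j)+(j+1)(j+2)\,\big],\qquad j\ge1.$$
*For $j\le n-1$, the lower end of $I_j$ is attained. The upper end is attained if $j$ is even, and $2n(n-j)+(j+1)^2$ is attained for either parity.*

So there is a gap immediately below $2n(n-j)$ whenever $(j+2)(j+3)<2n$, and for odd $j$ both its ends are exact. For odd $j\ge3$, I determine the largest attained value in $I_j$ only to within $j+1$.

The conjecture needs an interpretation, since $\nabla g=\nabla J=0$ does not determine $\nabla$. We allow every Gauduchon connection [G], that is, every affine combination of the Chern connection and $\nabla^L=\frac12(\nabla^g-J\nabla^gJ)$. Metrics are positive definite.

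**Theorem C.** *Let $n\ge5$. A non-flat c-projective structure defined by a Gauduchon connection of an almost Hermitian metric has $\dim\mathfrak{cp}\le2n^2-2n+3$. If equality holds, it is everywhere locally isomorphic to the Kähler product $\Sigma\times\mathbb C^{n-1}$.*

*For $n=2,3,4$ there are almost Hermitian structures with non-integrable $J$ whose Gauduchon connections all coincide and have $\dim\mathfrak{cp}=8,18,28$. These exceed the Kähler bounds $7,15,27$.*

## 2. Preliminaries

Assume $n\ge3$ until §6.2. Write $V=(T_pM,J)$. A barred factor denotes an antilinear argument, and a subscript $0$ on a tensor denotes its trace-free part. We use the following facts from [KMT, §§1, 2, 4]; see also [CEMN].

**(F1)** Equivalent connections differ by $C(X,Y)+\overline{\phi(X)}Y$, where $\phi$ is complex linear and $C$ is complex bilinear with $C(X,X)\in\mathbb CX$. Let $T^{-+}$ be the part of the torsion that is antilinear in the first argument and linear in the second. Its trace-free part $S\in\bar V^*\otimes\mathfrak{sl}(V)$ is an invariant. The class of $\nabla-S$ contains a *minimal* connection, meaning one whose torsion is antilinear in both arguments. A c-projective structure is therefore a minimal structure together with a tensor $S$.

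**(F2)** Minimal structures are equivalent to normal Cartan geometries $(\mathcal G,\omega)$ modelled on the real Lie algebra
$$\mathfrak g=\mathfrak{sl}(n+1,\mathbb C)=V\oplus\mathfrak{gl}(V)\oplus V^*,\qquad \mathfrak p=\mathfrak{gl}(V)\oplus V^*.$$
The harmonic curvature has three components:
$$N\in\Lambda^2\bar V^*\otimes V,\qquad W\in\bar V^*\otimes(S^2V^*\otimes V)_0,\qquad \widehat W\in\Lambda^2V^*\otimes V^*\otimes V.$$
Here $N$ is a multiple of the Nijenhuis tensor, and $\widehat W$ is trace-free with zero total alternation. If $N=0$, a minimal connection is $D+\Gamma$ in holomorphic coordinates, and we normalise $W=\bar\partial\Gamma_0$.

Put $K=(S,N,W,\widehat W)$, and let $\mathbb W$ be the space in which it takes values. The structure is flat on an open set exactly when $K$ vanishes there.

**(F3)** The annihilator in $\mathfrak{gl}(V)$ of a nonzero tensor of type $N$ has dimension at most $2n^2-6n+12$. For type $\widehat W$ the bound is $2n^2-6n+10$.

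We also use three standard algebraic facts.

**(A1)** If $\mathfrak q$ is a complex Lie algebra with complex modules $E,F$, then $(\bar E\otimes F)^{\mathfrak q}=\overline{E^{\mathfrak q}}\otimes F^{\mathfrak q}$. To see this, compare the actions of $A$ and $iA$.

**(A2)** A proper real subalgebra $\mathfrak b\subset\mathfrak{sl}(m,\mathbb C)$ has codimension at least $2m-2$. Indeed, proper complex subalgebras have complex codimension at least $m-1$. If $\mathfrak b+i\mathfrak b$ is not proper, then $\mathfrak b\cap i\mathfrak b$ is an ideal, so $\mathfrak b$ is a real form.

**(A3)** In a nontrivial irreducible $SL(m,\mathbb C)$-module, the highest weight orbit has the least dimension among nonzero orbits. Its complex dimension is at least $m$, and equals $2m-2$ for the adjoint module.

For a function $w$ on $\mathcal G$, put $\mathcal Dw(Y)=dw(\omega^{-1}Y)$ for $Y\in\mathfrak g$. Regard $K$ as an equivariant function on $\mathcal G$, and let $y=\mathcal DK|_V$. Equivariance gives, for $\Upsilon\in V^*$,
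$$y(u\exp\Upsilon)=y(u)-\delta\Upsilon,\qquad(\delta\Upsilon)(X)=[\Upsilon,X]\cdot K(u).\tag{2}$$
The next lemma is the prolongation rigidity of [KMT].

**Lemma 1.** *At a curved point, $\delta$ is injective, and the isotropy algebra acts faithfully on $V$.*

*Proof.* Suppose $\delta\Upsilon=0$ and $\Upsilon(X)=1$. Up to sign, $[\Upsilon,X]=\mathrm{id}+X\otimes\Upsilon$, with eigenvalues $2,1,\dots,1$. Since it annihilates $K$, we have $W=\widehat W=0$, and $S,N$ take values in $\mathbb CX$. Varying $X$ gives $K=0$, a contradiction.

A symmetry $\xi$ preserves $y$ and is determined by $\omega_u(\xi)$. If its 1-jet vanishes, then $\omega_u(\xi)\in V^*$, so $\xi=0$ by (2). ∎

## 3. Examples

Let $1\le j\le n-1$. For $S=\sum_{i\le j}b_i\,d\bar x^i\otimes dx^i\otimes\partial_n$, the symmetries of $D+S$ are the projective vector fields $\xi$ preserving $S$. Their coefficients are polynomials.

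**Example 1.** Take $b_i=\exp(e^{x^i})$. The diagonal coefficients of $L_\xi S=0$ say that $e^{x^i}\xi^i$ is a polynomial in $x,\bar x$. Hence $\xi^i=0$ for $i\le j$. Then $\xi$ is affine, and the remaining condition is $[\xi,\partial_n]=0$. So $d(p)=2n(n-j)$.

**Example 2.** Take $b_i=1$. Translations and linear fields annihilating $S$ are symmetries, and by Lemma 1 there are no others. An endomorphism annihilates $S$ exactly when it preserves $\{x^1=\dots=x^j=0\}$, acts on the quotient by an element of $\mathfrak u(j)\oplus\mathbb R$, and scales $\partial_n$ by the compensating factor. So
$$d(p)=2n+(j^2+1)+2(n-j)(n-1)=2n(n-j)+(j+1)^2.$$

**Example 3.** Let $j$ be even, let $\sigma$ be a complex skew form of rank $j$ on $V$, and let $0\ne v\in\ker\sigma$. The bracket $[X,Y]=\overline{\sigma(X,Y)}\,v$ makes $V$ a real nilpotent Lie algebra. On its simply connected group take the left-invariant $J$, and the connection for which left-invariant fields are parallel.

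This connection is minimal, with $N$ a nonzero multiple of $\bar\sigma\otimes v$. Left translations and complex-linear automorphisms preserve it. Counting as in Example 2, with $\mathfrak{csp}(j,\mathbb C)$ in place of $\mathfrak u(j)\oplus\mathbb R$, gives
$$d(p)=\dim\mathfrak{cp}=2n(n-j)+(j+1)(j+2).$$
For $j=2$ this is the value $2n^2-4n+12$ of the type III model in [KMT].

These examples prove the existence statements in Theorem B.

## 4. Proof of Theorem A

At a curved point, the isotropy algebra of $\mathfrak{cp}$ has codimension less than $6n-12$ in $\mathfrak{gl}(V)$. By (F3), $N=\widehat W=0$ everywhere. In particular, $J$ is integrable.

### 4.1. The isotropy algebra

**Lemma 2.** *Let $k\in\{1,2\}$ and $0\neq\Phi\in\bar V^*\otimes(S^kV^*\otimes V)_0$. If the annihilator $\mathfrak a$ of $\Phi$ has codimension less than $6n-12$, then $\Phi=\bar\alpha\otimes(\alpha^k\otimes v)_0$ for some $\alpha\in V^*$ and $v\in V$.*

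*Proof.* View $\Phi$ as an antilinear map on $V$, of rank $r$ and with kernel $H$. The algebra $\mathfrak a+i\mathfrak a$ preserves $H$. By (A1), $\mathfrak a\cap i\mathfrak a$ maps $V$ into $H$. Since
$$\dim\mathfrak a=\dim_{\mathbb C}(\mathfrak a+i\mathfrak a)+\dim_{\mathbb C}(\mathfrak a\cap i\mathfrak a),$$
the codimension of $\mathfrak a$ is at least $r(2n-r)$. Hence $r\le2$.

Each complement to $H$ defines a copy of $\mathfrak{sl}(H)$ in $\mathfrak{gl}(V)$. Its intersection with $\mathfrak a$ annihilates the image of $\Phi$, and has codimension less than $6n-12-2r(n-r)$ in $\mathfrak{sl}(H)$.

Suppose $r=2$. This bound is $2\dim_{\mathbb C}H$, so by (A3) every $f\in\operatorname{im}\Phi$ is invariant under all these copies of $\mathfrak{sl}(H)$. For $x\notin H$, the vector $f(x,\dots,x)$ therefore lies in every complement containing $x$, hence in $\mathbb Cx$. Thus $f$ is pure trace, so $f=0$, a contradiction.

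So $\Phi=\bar\alpha\otimes f$, and the bound is $4n-10$. Take the complement $\mathbb Cx$. The algebra $\mathfrak a\cap\mathfrak{sl}(H)$ commutes with the endomorphism $h\mapsto f(x^{k-1},h)\bmod\mathbb Cx$ of $H$. By (A3), the centraliser of a non-scalar endomorphism has codimension at least $4n-8$. Hence
$$f(x^{k-1},h)\in\mathbb Cx+\mathbb Ch\qquad(x\notin H,\ h\in H).$$

For $k=1$, it follows that $f|_H$ is scalar. For $k=2$, bilinearity gives $f(x,h)=\psi(x)h+\phi(h)x$ with $\psi,\phi$ linear, and symmetry gives $\phi=\psi|_H$. In both cases, $f$ minus a pure trace term vanishes whenever an argument lies in $H$. It therefore equals $\alpha^k\otimes v$. ∎

Apply the lemma to a nonzero tensor among $S,W$. It determines $H=\ker\alpha$ and $L=\mathbb Cv$. Put
$$\mathfrak q=\{A\in\mathfrak{sl}(V):Av=0,\ \alpha\circ A=0\}.$$
If $\alpha(v)\ne0$, this is $\mathfrak{sl}(n-1,\mathbb C)$. Otherwise it is the semidirect product of $\mathfrak{sl}(n-2,\mathbb C)$ with a Heisenberg algebra. Since $n-2\ge3$, the block form shows in both cases that:

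- $\mathfrak q$ is spanned by copies of $\mathfrak{sl}(n-2,\mathbb C)$, so it is perfect;
- $\dim\mathfrak q=2n^2-4n$ and $\mathfrak qV=H$;
- its only invariant lines in $V$ and $V^*$ are $L$ and $\mathbb C\alpha$;
- it has no nonzero invariants in $H^*$, $V/L$ or $H^*\otimes H^*$;
- its centraliser is spanned by $\mathrm{id}$ and $\alpha\otimes v$.

The stabiliser of $(H,L)$ has codimension at least $4n-6$, so the isotropy algebra has codimension less than $2n-6$ in it. By (A2), **the isotropy algebra contains $\mathfrak q$**. In particular, if $S$ and $W$ are both nonzero, they determine the same $H$ and $L$.

Thus $H$ and $L$ are smooth subbundles on the set of curved points. Let $\mathfrak q_p\subset\mathfrak{cp}$ be the copy of $\mathfrak q$ in the isotropy algebra at $p$.

### 4.2. The normal form

Work on a small neighbourhood $\Omega$ of a curved point, shrinking it when necessary. Call an object *invariant* if all $\mathfrak q_p$, $p\in\Omega$, preserve it. An invariant tensor field has a $\mathfrak q$-invariant value at every point.

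The obstructions to holomorphicity of $H$ and $L$ lie in $\bar V^*\otimes H^*\otimes V/H$ and $\bar V^*\otimes L^*\otimes V/L$. They vanish by (A1). The Frobenius tensor of $H$ then lies in $\Lambda^2H^*\otimes V/H$ and also vanishes. So $H=\ker dz$ for a holomorphic function $z$.

Each $\mathfrak q_p$ projects to an algebra of holomorphic vector fields in one variable, all vanishing at $z(p)$. Taking brackets raises the order of vanishing, so a perfect algebra of such fields is zero. Hence $z$ is invariant. Since $\mathfrak qV=H$, the invariant functions are exactly the functions of $(z,\bar z)$.

Writing a nonzero tensor among $S,W$ as $d\bar z\otimes(dz^k\otimes v)_0$ defines an invariant section $v$ of $L$. Then $\bar\partial v=t(z,\bar z)\,d\bar z\otimes v$. Solving a $\bar\partial$-equation in one variable, we rescale $v$ to be both holomorphic and invariant. Now
$$S=b\,d\bar z\otimes(dz\otimes v)_0,\qquad W=c\,d\bar z\otimes(dz^2\otimes v)_0,$$
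where $b,c$ are functions of $(z,\bar z)$. Choose $a(z,\bar z)$ with $a_{\bar z}=c$. The class of
$$\nabla^0=\nabla-(a\,dz+b\,d\bar z)\otimes dz\otimes v$$
is invariant and has $S=N=W=0$.

Its tensor $\widehat W$ vanishes too. Indeed, a two-dimensional complex space of diagonal matrices normalises $\mathfrak q$ and meets it trivially. If nonzero $\mathfrak q$-invariant tensors of type $\widehat W$ existed, one would be a weight vector for this space. Its annihilator would have dimension at least $2n^2-4n+2$, contradicting (F3) for $n\ge5$.

So $[\nabla^0]$ is flat. Regard $\Omega$ as a subset of $\mathbb{CP}^n$, so that each $\mathfrak q_p$ acts linearly on $\mathbb C^{n+1}$. The second fundamental form of the leaves of $H$ is invariant, hence zero. The leaves are therefore pieces of hyperplanes.

The linear forms defining these hyperplanes are eigenvectors of the perfect algebra $\mathfrak q_p$, so they are annihilated by it. The annihilated forms span a space of complex dimension at most two, since those vanishing at $p$ correspond to $(V^*)^{\mathfrak q}=\mathbb C\alpha$. Thus the leaves belong to a pencil.

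Send one member of the pencil to infinity. We may then take $z=x^1$, and all $\mathfrak q_p$ act by affine fields. So $Dv$ is invariant, and
$$Dv=\lambda(z)\,\mathrm{id}+\mu(z)\,dz\otimes v$$
with $\lambda,\mu$ holomorphic. Rescale $v$ by a function of $z$ to get $\mu=0$. Equality of mixed derivatives then makes $\lambda$ constant. Thus $v$ is constant or radial, which proves part 2.

Where $z\ne0$, the projective map $x\mapsto(1,x^2,\dots,x^n)/z$ turns the radial case into the case $v=\partial_1$. Hence charts with constant $v$ cover all curved points with $L\not\subset H$, and a dense subset of all curved points.

### 4.3. Symmetries of the normal forms

Let $\mathfrak m$ be the algebra of holomorphic affine fields $\xi$ with $\xi z=0$ and $[\xi,v]=0$. It preserves (1), and has dimension $2n^2-2n$ for each of the three choices of $v$.

We compute all symmetries on a polydisc where $v$ is constant and $(b,c)$ never vanishes. They preserve $H$ and $L$, and satisfy $(L_\xi\nabla)(X,X)\in\mathbb CX$.

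**Case $v=\partial_1$.** The connection is a product on $\Sigma\times\mathbb C^{n-1}$, and $\xi$ is a sum of fields on the factors. Write $(L_\xi\nabla)(X,X)=\mu(X)X$. For generic $X$, the factor $\mu$ depends only on $X^1$, and also only on $(X^2,\dots,X^n)$. Being homogeneous of degree one, it vanishes. So the symmetry algebra is $\mathfrak{aut}(\Sigma)\oplus\mathfrak m$, where $\mathfrak{aut}(\Sigma)$ consists of the holomorphic fields preserving the connection on $\Sigma$.

If $b\ne0$ somewhere, the isotropy of $\mathfrak{aut}(\Sigma)$ is trivial there, so its dimension is at most $2$. If $b\equiv0$, it preserves $g=|c|\,|dz|^2$, so its dimension is at most $3$. In the case of equality, $\nabla g$ is rotation invariant at every point, hence zero. The connection is then the Levi-Civita connection of a metric of constant nonzero curvature. Conversely, such a metric gives dimension $3$.

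**Case $v=\partial_2$.** Write $\xi^1=f(z)$ and $[\xi,\partial_2]=-\lambda\partial_2$. Then
$$L_\xi\nabla=\partial^2\xi+(\tilde a\,dz+\tilde b\,d\bar z)\otimes dz\otimes\partial_2,$$
where
$$\tilde a=fa_z+\bar fa_{\bar z}+(2f'-\lambda)a,\qquad \tilde b=fb_z+\bar fb_{\bar z}+(f'+\overline{f'}-\lambda)b.$$
The symmetry condition is $\tilde b=0$ together with
$$\partial^2\xi(X,X)+\tilde a\,(X^1)^2\partial_2=f''X^1X.$$
The components of index at least $3$ force $f'''=0$. Integrating gives, modulo $\mathfrak m$,
$$\xi=f\partial_1+\tfrac12f'\sum_{i\ge2}x^i\partial_i+\big(\tau x^2+g(z)\big)\partial_2,\qquad \tau\in\mathbb C,\quad g''=-\tilde a.$$
A holomorphic $g$ exists exactly when $\tilde a_{\bar z}=0$. So symmetries modulo $\mathfrak m$ correspond to the pairs $(f,\tau)$, with $\deg f\le2$, such that
$$\begin{aligned}fb_z+\bar fb_{\bar z}+(\tfrac12f'+\overline{f'})b&=\tau b,\\ fc_z+\bar fc_{\bar z}+(\tfrac32f'+\overline{f'})c&=\tau c.\end{aligned}\tag{3}$$

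For $b=1$, these equations say that $f=f_0+f_1z$ and $fc_z+\bar fc_{\bar z}+f_1c=0$. The choices $c=z,\ z+\bar z,\ 1,\ 0$ give solution spaces of dimensions $0,1,2,4$. Together with $\mathbb{CP}^1\times\mathbb C^{n-1}$ and Example 3, this realises all the stated values.

### 4.4. Proof of part 1

The upper bound is that of [KMT]. The lower bound is automatic for $n\le6$, so let $n\ge7$. Local symmetries of a smooth structure need not extend, so we must show that those in $\mathfrak m$ do.

In a chart with constant $v$, Lemma 1 gives $\mathfrak q_p=\{A(x-p):A\in\mathfrak q\}$. These fields span the trace-free part $\mathfrak m_0$ of $\mathfrak m$. Hence $\mathfrak m_0\subset\mathfrak{cp}$, with codimension at most $6$. It is spanned by copies of $\mathfrak{sl}(n-2,\mathbb C)$, and $2n-6>6$. By (A2), all such charts therefore give the same subalgebra $\mathfrak m_0\subset\mathfrak{cp}$.

For $\xi\in\mathfrak m_0$, define a vector field on all of $M$ by
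$$\xi^{[2]}=\nabla_\xi\xi-\tfrac2{n+1}(\operatorname{tr}_{\mathbb C}\nabla\xi)\,\xi,$$
where $\nabla$ is a torsion-free representative of the minimal class. This is unchanged on adding $\Upsilon(X)Y+\Upsilon(Y)X$ to $\nabla$.

In a chart with constant $v$, we have $\xi=Ax+\beta$ and $\xi^{[2]}=A^2x+A\beta\in\mathfrak m$. In a flat chart, $\xi=\beta+Ax+\ell(x)x$ with $\ell$ linear, and
$$\xi^{[2]}=A\beta+\big(A^2x-\ell(x)\beta+\ell(\beta)x\big)+\ell(Ax)x-\tfrac{2\operatorname{tr}A}{n+1}\,\xi$$
is again projective.

So $\xi^{[2]}$ and $J\xi^{[2]}$ are symmetries on a dense open set, hence on $M$. Choosing $\xi$ with $\operatorname{tr}A^2\ne0$ in one chart with constant $v$ gives $\mathfrak m\subset\mathfrak{cp}$.

### 4.5. Proof of part 3

Let $M'$ be the open set of curved points with $L\not\subset H$.

**Suppose $M'\neq\emptyset$.** By §4.3, near each of its points the structure is $\Sigma\times\mathbb C^{n-1}$ with $\Sigma$ of constant nonzero curvature. Moreover $\mathfrak{cp}=\mathfrak{aut}(\Sigma)\oplus\mathfrak m$, and $\mathfrak{aut}(\Sigma)$ is the only simple ideal.

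Take bases $\xi_i,\xi^i$ of this ideal that are dual for the Killing form. Define a global $\mathfrak{cp}$-invariant endomorphism field
$$F=\sum_iW(\xi_i;\xi^i,\cdot).$$
On $M'$ it is a nonzero multiple of $(dz^2\otimes\partial_1)_0(\partial_1,\cdot)$, whose eigenvalues are $\frac{n-1}{n+1}$ and $-\frac1{n+1}$. By transitivity, $\det F$ is nonzero and locally constant on $M'$. Outside $M'$, the tensor $W$ is zero or takes values in $L$, so $\det F=0$. By continuity and connectedness, $M'=M$.

**Suppose $M'=\emptyset$.** Then $v=\partial_2$ near each curved point. In (3), $f$ determines $\tau$, and the fields $f\partial_z$ form a real subalgebra $\mathfrak e\subset\mathfrak{sl}(2,\mathbb C)$ of dimension at least $3$. The left sides of (3) are Lie derivatives of densities, so $\tau$ vanishes on $[\mathfrak e,\mathfrak e]$.

If $\mathfrak e$ is not solvable, it contains a conjugate of $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$. At a generic point we then have a solution with $f=0$, $f'=i$ and $\tau=0$. This forces $b=c=0$ there, a contradiction.

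So $\mathfrak e$ fixes a point $z_0\in\mathbb{CP}^1$, and $[\mathfrak e,\mathfrak e]$ consists of all projective fields vanishing to second order at $z_0$. If $z_0$ were in the chart, substituting $f=(z-z_0)^2$ would give $b(z_0)=c(z_0)=0$. If $z_0$ is finite, the map $x\mapsto(1,x^2,\dots,x^n)/(z-z_0)$ preserves the form (1). We may therefore assume $z_0=\infty$.

Now $b$ and $c$ are constant, and (3) has a solution $f=\mu z$ with $\mu\ne0$. This forces $bc=0$. A change $x^2\mapsto\kappa x^2+g(z)$ reduces $(a,b)$ to $(\bar z,0)$ or $(0,1)$. Theorem A is proved. ∎

## 5. Proof of Theorem B

### 5.1. Regular points

Define equivariant functions on $\mathcal G$ by $w_0=K$ and $w_{k+1}=(w_k,\mathcal Dw_k)$.

The curvature $\kappa$ of $\omega$ is a function of $w_2$. Indeed, write $\kappa=\kappa_1+\kappa_2+\kappa_3$ by homogeneity. The Bianchi identity [ČS, Prop. 1.5.9] expresses $\partial\kappa_{i+1}$ through $\kappa_1,\kappa_i$ and $\mathcal D\kappa_i$. Together with normality and the harmonic part, this determines $\kappa_{i+1}$.

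Call $p$ *regular* if, for each $k$, the rank of $w_k$ and the dimension of $\mathfrak p\cdot w_k$ are constant near the fibre over $p$. Once the rank stabilises, all later $w_k$ are locally functions of an earlier one. So only finitely many conditions matter, and the regular points are open and dense.

Cartan's theorem on coframes [O, Ch. 14] says that, over a regular point, $\xi\mapsto\xi(u)$ identifies the germs of symmetries with $\bigcap_k\ker d_uw_k$.

Fix a regular curved point $p$. Let $\mathfrak h\subset\mathfrak{gl}(V)$ be the linear isotropy algebra of the germs of symmetries. Let $E\subset V$ be the $\mathfrak h$-invariant real subspace of their values. By Lemma 1,
$$d(p)=\dim\mathfrak h+\dim E.$$

### 5.2. Three lemmas

A decomposition $V=\bigoplus V_i$ into complex subspaces defines $\mathfrak l=\bigoplus\mathfrak{gl}(V_i)$. Put $k_i=\dim_{\mathbb C}V_i$. A *block algebra* is a real subalgebra lying between $[\mathfrak l,\mathfrak l]$ and $\mathfrak l$ for some decomposition. Block algebras act completely reducibly on all tensor spaces. Put
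$$\mathbb M=\mathbb W\oplus\operatorname{Hom}_{\mathbb R}(V,\mathfrak p\oplus\mathbb R).$$
Although $\mathfrak h$ depends on derivatives of arbitrarily high order, the next lemma controls it through this fixed module.

**Lemma 3.**

*(a) If a block algebra $\mathfrak r$ annihilates $K(p)$, then $\mathfrak h\cap\mathfrak r$ is the annihilator in $\mathfrak r$ of a finite family of tensors.*

*(b) Let $\mathfrak k\subset\mathfrak f$ be block algebras with the same invariants in $\mathbb M$. If $\mathfrak k\subset\mathfrak h$, then $\mathfrak f\subset\mathfrak h$.*

*Proof.* (a) The map $\delta$ is $\mathfrak r$-equivariant, so its image has an invariant complement. By (2), we can replace $u$ by some $u\exp\Upsilon$ so that $y(u)$ lies in this complement. This does not change $\mathfrak h$.

If a symmetry has $\omega_u(\xi)=A+\Upsilon$ with $A\in\mathfrak r$, then $A\cdot y(u)+\delta\Upsilon=0$. Hence $\Upsilon=0$. So $\mathfrak h\cap\mathfrak r$ is the annihilator in $\mathfrak r$ of $w_k(u)$ for large $k$.

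(b) Choose $u$ as in (a) with $\mathfrak r=\mathfrak k$, so that $\mathfrak k$ annihilates every $w_k(u)$. We show by induction that $\mathfrak f$ does too. For $k=0$ this follows from $\mathbb W\subset\mathbb M$.

Suppose $w=w_k(u)$ is $\mathfrak f$-invariant. On $\mathfrak p$, the map $\mathcal Dw_k(u)$ is $Y\mapsto-Y\cdot w$, which is $\mathfrak f$-equivariant. By regularity, each $A\in\mathfrak f$ extends to a smooth $\mathfrak p$-valued function annihilating $w_k$ near $u$. Differentiating gives
$$A\cdot\mathcal Dw_k(X)\in\mathfrak p\cdot w\qquad(X\in V).$$
By complete reducibility, $\mathcal Dw_k(V)$ lies in the sum of $\mathfrak p\cdot w$ and a trivial $\mathfrak f$-module. This sum embeds in some $\mathfrak p\oplus\mathbb R^a$. The map $\mathcal Dw_k|_V$ is $\mathfrak k$-invariant, so the hypothesis on $\mathbb M$ makes it $\mathfrak f$-invariant. ∎

**Lemma 4.** *Let a nonzero $[\mathfrak l,\mathfrak l]$-invariant element of $\mathbb M\otimes\mathbb C$ have weight $\sum(c_it_i+c_i'\bar t_i)$ under the centre $\{\sum t_i\,\mathrm{id}_{V_i}\}$ of $\mathfrak l$. Then at most one of the coefficients $c_i,c_i'$ with $k_i\ge2$ is nonzero. If there is one, its block has $k_i=2$.*

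*Proof.* Invariance under $\mathfrak{sl}(V_i)\otimes_{\mathbb R}\mathbb C$ makes $c_i$ and $c_i'$ multiples of $k_i$. Tensors in $\mathbb M$ have at most one upper index and at most three lower indices. So each coefficient in question is $0$, $-2$ or $-3$, and at most one is nonzero. The value $-3$ would require three totally skew lower indices of the same kind. Only type $\widehat W$ and its conjugate have three lower indices of the same kind, and their total alternation is zero. ∎

The next lemma is an elementary version of the moment map approach to the local structure theorem [BLV, Kn].

**Lemma 5.** *Every decomposition, with algebra $\mathfrak l$, has a refinement, with algebra $\mathfrak l_1$, such that $[\mathfrak l_1,\mathfrak l_1]\subset\mathfrak h$ and*
$$\dim(\mathfrak h\cap\mathfrak l)\le\tfrac12\dim(\mathfrak l/\mathfrak l_1)+\dim(\mathfrak h\cap\mathfrak l_1).$$
*Blocks with $\mathfrak{sl}(V_i)\subset\mathfrak h$ are not subdivided.*

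*Proof.* Suppose $[\mathfrak l,\mathfrak l]\not\subset\mathfrak h$. There is a family of tensors $w$ annihilated by $\mathfrak h\cap\mathfrak l$ but not by $[\mathfrak l,\mathfrak l]$. Indeed, either $K(p)$ works, or its annihilator in $\mathfrak l$ is a block algebra and Lemma 3(a) applies.

Choose a Hermitian metric making the $V_i$ orthogonal. The function $|gw|^2$ on $\prod SL(V_i)$ is not constant. To see this, note that its second derivative along a Hermitian matrix $A$ is $4|Aw|^2$, and that the Hermitian elements generate $[\mathfrak l,\mathfrak l]$.

Take a non-critical point $g$, and define $X_0\in\mathfrak l$ by
$$\operatorname{Re}\operatorname{tr}(X_0A)=\operatorname{Re}\langle Agw,gw\rangle\qquad(A\in\mathfrak l).$$
Then $X_0$ is Hermitian and not central. So $X=g^{-1}X_0g$ is diagonalisable and not central, and it is orthogonal to $\mathfrak h\cap\mathfrak l$ for the real trace form.

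Consequently $\mathfrak h\cap\mathfrak l$ is isotropic for the skew form $\operatorname{Re}\operatorname{tr}(X[A,B])$ on $\mathfrak l$. The kernel of this form is the centraliser of $X$, which is the algebra of a proper refinement. This gives the inequality for that refinement. If $\mathfrak{sl}(V_i)\subset\mathfrak h$, then $X$ is scalar on $V_i$. Now iterate. ∎

### 5.3. The dimension count

Suppose $d=d(p)$ lies in no $I_j$ with $j\ge1$. By the bound of [KMT], $d<2n(n-1)$. So for some $\ell\ge2$,
$$2n(n-\ell)+(\ell+1)(\ell+2)<d<2n(n-\ell+1).$$
Then $(\ell+1)(\ell+2)<2n$, which gives $n-\ell-2>\ell$. Hence
$$d-n^2-4n>(n-\ell-2)^2-(\ell+2)>0.$$

**Step 1: a large block.** Lemma 5, applied to $\mathfrak l=\mathfrak{gl}(V)$, gives $\dim\mathfrak h\le n^2+\sum k_i^2$. Since $d>n^2+4n$, some $k_i$ is at least $3$.

Choose $V=U\oplus Z$ with $\mathfrak{sl}(U)\subset\mathfrak h$ and $m=\dim_{\mathbb C}U$ maximal. Then $m\ge3$, so Lemmas 3(b) and 4 give $\mathfrak{gl}(U)\subset\mathfrak h$. Decomposing under $\mathfrak{gl}(U)$, we obtain
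$$\mathfrak h=\mathfrak{gl}(U)\oplus(U\otimes\mathcal A)\oplus(\mathcal B\otimes U^*)\oplus\mathfrak c,$$
with complex subspaces $\mathcal A\subset Z^*$ and $\mathcal B\subset Z$, and $\mathfrak c\subset\mathfrak{gl}(Z)$ preserving both.

If $\phi(b)\ne0$ for some $\phi\in\mathcal A$ and $b\in\mathcal B$, then $\mathfrak h$ contains $\mathfrak{sl}(U\oplus\mathbb Cb)$, contrary to maximality. So $\mathcal B\subset\mathcal Q$, where $\mathcal Q\subset Z$ is the annihilator of $\mathcal A$. Put
$$\nu=n-m,\qquad q=\dim_{\mathbb C}\mathcal Q,\qquad r=\dim_{\mathbb C}Z/\mathcal B,\qquad s=r+q.$$
Then $\dim_{\mathbb C}\mathcal Q/\mathcal B=s-\nu\geq0$. Taking brackets shows that $\mathfrak h\supset(U\oplus\mathcal B)\otimes(U^*\oplus\mathcal A)$. Thus
$$\dim\mathfrak h\ge2(n-r)(n-q).\tag{4}$$

**Step 2: $q\ge1$.** Otherwise $\mathfrak h\supset x\otimes V^*$ for $0\ne x\in U$. By (A1), this algebra annihilates the unbarred factors of $K$. These lie in irreducible $\mathfrak{gl}(V)$-modules whose highest weights have first coordinate $1$.

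In such a module, a vector annihilated by the nilradical $x\otimes x^\perp$ lies in the top eigenspace of the projector $x\otimes\phi$, where $\phi(x)=1$. The eigenvalue there is $1$. The projector also annihilates the vector, so $K(p)=0$, a contradiction.

**Step 3: the bound on $\mathfrak c$.** Apply Lemma 5 to $U\oplus Z$. We obtain $Z=\bigoplus Z_i$, with blocks of complex dimensions $k_i$, such that
$$\dim\mathfrak c\le\nu^2+\sum k_i^2-\rho.$$
Here $\rho$ is the codimension of the block algebra $\mathfrak k=\mathfrak h\cap\mathfrak l_1$ in $\mathfrak l_1$.

Consider a block with $k_i\ge2$. An $\mathfrak{sl}(Z_i)$-invariant subspace of $Z$ either contains $Z_i$ or lies in the sum of the other blocks. Call $Z_i$ *outer* if $Z_i\subset\mathcal B$ or $Z_i^*\subset\mathcal A$. The sum of the remaining blocks with $k_i\ge2$ injects into $\mathcal Q/\mathcal B$. These blocks contribute at most $(s-\nu)^2$ to $\sum k_i^2$.

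For an outer block, $\mathfrak{gl}(Z_i)\not\subset\mathfrak h$. Otherwise $\mathfrak h$ would contain a parabolic subalgebra of $\mathfrak r=\mathfrak{gl}(U\oplus Z_i)$. Any tensor annihilated by that subalgebra is annihilated by $\mathfrak r$. Apply this first to $K(p)$ and then to the tensors of Lemma 3(a). We would get $\mathfrak r\subset\mathfrak h$, contrary to the maximality of $m$.

Apply Lemma 3(b) with $\mathfrak f=\mathfrak k+\mathfrak{gl}(Z_i)$. It shows that some $\mathfrak k$-invariant weight vector in $\mathbb M\otimes\mathbb C$ has a weight $\chi_i$ involving $t_i$ or $\bar t_i$. By Lemma 4, $k_i=2$, and $\chi_i$ is $-2t_i$ or $-2\bar t_i$ plus terms belonging to one-dimensional blocks.

If there are $e$ outer blocks, their weights map the centre of $\mathfrak l_1$ onto $\mathbb C^e$, and vanish on its intersection with $\mathfrak k$. Hence $\rho\ge2e$. Each outer block therefore makes a net contribution of at most $4-2=k_i$, and each one-dimensional block contributes $1=k_i$. We conclude that
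$$\dim\mathfrak c\le\nu^2+(s-\nu)^2+\nu.$$
Since $m=n-\nu$ and $\nu\le s$, this gives
$$\begin{aligned}\dim\mathfrak h&\le2m^2+2m(2\nu-s)+\nu^2+(s-\nu)^2+\nu\\&=2n(n-s)+s^2+\nu\\&\le2n(n-s)+s(s+1).\end{aligned}\tag{5}$$

**Step 4: adding $E$.** Since $E$ is $\mathfrak{gl}(U)$-invariant, either $E\supset U$ or $E\subset Z$.

If $E\supset U$, then $E\supset U\oplus\mathcal B$. Put $j=s-1\geq 0$. By (4), (5) and Step 2,
$$2n(n-j)\le2(n-r)(n-q+1)\le d\le2n(n-j)+(j+1)(j+2).$$
The case $j=0$ is impossible, because $d<2n(n-1)$.

If $E\subset Z$, then $E\subset\mathcal Q$, so $\dim E\le2s$. Put $j=s$. Then
$$2n(n-j)\le2(n-r)(n-q)\le d\le2n(n-j)+j^2+3j.$$

In both cases $d\in I_j$ with $j\ge1$, a contradiction. Theorem B is proved. ∎

## 6. Proof of Theorem C

Let $h$ be the Hermitian form of the metric, linear in its first argument.

### 6.1. The case $n\ge5$

We have $2n^2-2n+3>2n^2-4n+12$. By Theorem A(3), it suffices to exclude the two models with $v=\partial_2$.

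**The model $(a,b)=(0,1)$.** Every Gauduchon connection satisfies
$$h(T^{-+}(X,Y),X)=0.$$
For the Chern connection, $T^{-+}=0$ by definition. For $\nabla^L=\nabla^g+\eta$, each $\eta_Y=-\frac12J\nabla^g_YJ$ is skew and antilinear. Hence $T^{-+}(X,Y)=-\frac12(\eta_YX-J\eta_{JY}X)$ is orthogonal to $\mathbb CX$. The identity passes to affine combinations.

By (F1), a connection in the model class has $T^{-+}(X,Y)=\overline{X^1}Y^1\partial_2+\overline{\phi(X)}Y$. Taking $Y=\partial_2$ gives $\phi=0$. Then $\overline{X^1}h(\partial_2,X)=0$ for all $X$, which is impossible.

**The model $(a,b)=(\bar z,0)$.** By (F1), the curvature of any connection in this class satisfies
$$R(X,JX)X=2i\big(|X^1|^2X^1\partial_2+\mu(X)X\big),$$
where $\mu(X)=\sum\mu_{kl}\overline{X^k}X^l$. If the connection preserves $h$, then $R(X,JX)$ is skew-Hermitian, so
$$|X^1|^2\operatorname{Im}\big(X^1h(\partial_2,X)\big)=-h(X,X)\operatorname{Im}\mu(X).$$
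The real polynomial $h(X,X)$ is irreducible. It must therefore be proportional to one of the two nonzero quadratic factors on the left. Both vanish at $X=\partial_2$, contradicting positivity.

### 6.2. The cases $n=2,3,4$

Suppose that a minimal connection $\nabla$ preserves $h$. It is then the Chern connection. By the Koszul formula, $\nabla^g_X-\nabla_X$ is antilinear, so $\nabla=\nabla^L$ as well. Hence all Gauduchon connections equal $\nabla$.

For $n=3,4$, take Example 3 with $j=2$ and any left-invariant Hermitian metric. The symmetry dimensions are $18$ and $28$.

For $n=2$, we show that the exceptional model of [KMT, Appendix A] comes from a metric. After rescaling, its structure equations are
$$\begin{aligned}d\zeta&=(\bar\gamma-\gamma)\wedge\zeta,& d\eta&=\gamma\wedge\eta+\beta\wedge\zeta+2\bar\eta\wedge\bar\zeta,\\ d\gamma&=\bar\zeta\wedge\zeta,& d\beta&=(2\gamma-\bar\gamma)\wedge\beta+3\eta\wedge\bar\zeta.\end{aligned}\tag{6}$$
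They satisfy $d^2=0$, so they are the Maurer–Cartan equations of an 8-dimensional group. On the local leaf space of $\zeta=\eta=0$, they define an invariant $J$, with $(1,0)$-forms $\zeta,\eta$, and an invariant connection
$$\nabla\zeta=(\bar\gamma-\gamma)\otimes\zeta,\qquad\nabla\eta=\gamma\otimes\eta+\beta\otimes\zeta.$$
The only torsion term is $2\bar\eta\wedge\bar\zeta$, so $\nabla$ is minimal and $N\ne0$. The isotropy acts faithfully, so the structure has $8$ symmetries, the maximum allowed by [KMT].

In real coordinates $(x,y,s,t)$, the forms
$$\zeta=\gamma=dx+ie^{2x}dy,\qquad\eta=ds+i(e^{4x}dt-4se^{2x}dy),\qquad\beta=4s\bar\zeta-\eta$$
solve (6), so they describe this connection locally. Evaluate $\zeta,\eta$ on the velocity of a geodesic. Then
$$\dot\zeta=(\bar\zeta-\zeta)\zeta,\qquad\dot\eta=4s|\zeta|^2,\qquad\dot s=\operatorname{Re}\eta.$$
Thus the Hermitian form
$$h=|\eta|^2+(1-4s^2)|\zeta|^2$$
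is constant along geodesics. It is positive definite for $|s|<\frac12$.

Define a complex bilinear tensor $C$ by
$$(\nabla_Xh)(Y,Z)=h(C(X,Y),Z)+h(Y,C(X,Z)).$$
Conservation of $h$ gives $C(X,X)=0$. As $n=2$, it follows that $C(X,Y)=\psi(X)Y-\psi(Y)X$ for a $(1,0)$-form $\psi$.

Since $\gamma+\bar\gamma=2dx$ is exact, $\nabla$ has a parallel volume form. Let $\Delta$ be the determinant of $h$ relative to it. Taking traces gives $d\log\Delta=\psi+\bar\psi$.

The connection $\nabla+C$ preserves $h$. Therefore
$$\nabla_XY+C(X,Y)-2\psi(X)Y=\nabla_XY-\psi(X)Y-\psi(Y)X$$
preserves $\Delta^{-2}h$. This connection is minimal and c-projectively equivalent to $\nabla$, which completes the proof. ∎
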